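\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Geodesic connectedness of multiwarped spacetimes by direct minimization.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}

\begin{document}
\maketitle

\begin{center}
{\it Running title:} Connectedness by minimization
\end{center}

\begin{abstract}
Flores and S\'anchez used topological degree to study the geodesic connectedness of multiwarped spacetimes. We give a short proof of their main theorem by minimizing a functional of one real function; the only estimate needed is the Cauchy--Schwarz inequality. A truncation argument then gives their more general theorem under a weaker hypothesis, as well as its applications to black hole interiors.
\end{abstract}

\section{Introduction}

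There is no Hopf--Rinow theorem in Lorentzian geometry, and whether two points can be joined by a geodesic has to be decided by methods adapted to each class of metrics (see the surveys \cite{Sa01}, \cite{CS}). The following ones form the background of this note:
\begin{itemize}
\item Geometric methods, which apply to spaceforms \cite{CM} and to disprisoning pseudoconvex manifolds without conjugate points \cite{BP}.
\item Variational methods. For static metrics, Benci, Fortunato and Giannoni \cite{BFG} eliminated the Killing coordinate from the action and studied the resulting reduced functional. Candela, Flores and S\'anchez \cite{CFS} later derived the coercivity of such a functional, for stationary metrics, from causal hypotheses. See \cite{BC} for a recent extension.
\item Integration of the geodesic equations, followed by a continuity or degree argument \cite{Sa98}, \cite{FS}, \cite{FS2}.
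\end{itemize}

Our subject is the class of {\it multiwarped spacetimes}, that is, products $I\times F_1\times\cdots\times F_n$ with metric $g=-d\tau^2+\sum_i f_i(\tau)^2g_i$. Here $I=(a,b)$ is an interval, bounded or not, and the fibers $(F_i,g_i)$ are Riemannian. A fiber is {\it weakly convex} if any two of its points are joined by a minimizing geodesic, and a {\it line} is a set $L[x]=I\times\{x\}$ with $x\in F_1\times\cdots\times F_n$. The closest earlier results are these:
\begin{enumerate}
\item For $n=1$, Theorem \ref{t1} below is due to S\'anchez \cite{Sa98}. Sharper criteria for this case are given in \cite{FS2}.
\item For $n=2$, Giannoni \cite{Gi} treated metrics modelled on the intermediate zone of Reissner--Nordstr\"om spacetime by means of a reduced functional. Its version for $n$ fibers is written down in \cite[formula (2)]{FS}, where it is not used to prove existence.
\item For arbitrary $n$, the main theorem of Flores and S\'anchez \cite{FS} is the following. (All our references to \cite{FS} are to its arXiv version.)
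\end{enumerate}

\begin{theorem}\label{t1}
Let a multiwarped spacetime have weakly convex fibers. Assume that every line can be reached from every point by a future directed causal curve and also by a past directed one. Then the spacetime is geodesically connected.
\end{theorem}

The argument in \cite{FS}, the only one we know for arbitrary $n$, has several stages. Causally related points are treated first, by induction on the number of fibers. For the other points, the solutions of the geodesic equations are followed through their turning points, Brouwer's degree produces a continuum of solutions, and a further argument controls those which run into an extreme of $I$.

We show that none of these stages is needed, because the reduced functional, taken with the appropriate sign, has a minimum. Section 2 recalls how a minimizer yields a geodesic, and Section 3 finds the minimizer. These two sections contain the complete proof, and they use no result from the papers above. The proof also covers spacetimes which satisfy the hypothesis of Theorem \ref{t1} but not the integral conditions used in \cite{FS} (Remark \ref{r2}). Section 4, which is not needed for Theorem \ref{t1}, recovers the more general theorem of \cite{FS} and its applications.

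The idea is simple. The functional is $J=E-\sum_i l_i^2/A_i$, where $E$ is the energy of the time component $u$, $A_i$ is the mean of $f_i(u)^{-2}$, and the $l_i$ are constants. The product $EA_i$ is at least the square of the length of $u$ in the metric $d\tau^2/f_i^2$, and the causal hypothesis says that these metrics are complete. So, if $u$ goes near an extreme of $I$, the negative part of $J$ is only a small fraction of $E$, and $u$ does worse than the affine function with the same endpoints. The functional is the one in item 2, and obtaining coercivity from causality is in the spirit of \cite{CFS}. What we add is this estimate and the limit argument of Section 4.

\section{Geodesics in multiwarped spacetimes}

The fibers are connected and of positive dimension, the warping functions $f_i>0$ are smooth, and $\partial_\tau$ is future directed. Causal curves are piecewise smooth. Put $w_i=f_i^{-2}$. The Euler--Lagrange equations of $g(\dot\gamma,\dot\gamma)$ say that $\gamma=(u,\gamma_1,\dots,\gamma_n)$ is a geodesic if and only if
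\begin{equation}\label{geo}
\ddot u=-\sum_i f_i(u)f_i'(u)\,g_i(\dot\gamma_i,\dot\gamma_i),
\qquad
\frac{D}{dt}\bigl(f_i(u)^2\dot\gamma_i\bigr)=0\quad (i=1,\dots,n).
\end{equation}

Fix two points $z=(\tau_0,x_1,\dots,x_n)$ and $z'=(\tau_1,x_1',\dots,x_n')$ with $\tau_0\le\tau_1$. For each $i$ fix a geodesic $\sigma_i:[0,1]\to F_i$ from $x_i$ to $x_i'$, possibly constant, and let $l_i$ be its length. Put $l=(\sum_i l_i^2)^{1/2}$. If $l=0$ the points lie on a line, which is a geodesic, so we assume $l>0$.

Let $\Omega$ be the set of functions $u\in H^1([0,1],\R)$ with values in $I$ such that $u(0)=\tau_0$ and $u(1)=\tau_1$. On $\Omega$ define
\[
E(u)=\int_0^1\dot u^2\,dt,\qquad A_i(u)=\int_0^1w_i(u)\,dt,\qquad
J(u)=E(u)-\sum_i\frac{l_i^2}{A_i(u)} .
\]

\begin{lemma}\label{l1}
(i) A minimizer $u$ of $J$ on $\Omega$ is smooth and satisfies
\begin{equation}\label{sys}
\ddot u=\frac12\sum_i p_i^2\,w_i'(u),\qquad\text{where } p_i=\frac{l_i}{A_i(u)} .
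\end{equation}

(ii) Every smooth solution $u\in\Omega$ of (\ref{sys}) is the time component of a geodesic from $z$ to $z'$.
\end{lemma}

{\it Proof.} (i) Let $\xi\in C_c^\infty(0,1)$. The range of $u$ is a compact subset of $I$, so $u+\epsilon\xi\in\Omega$ for small $|\epsilon|$. Differentiating $J$ at $\epsilon=0$ gives
\[
2\int_0^1\dot u\,\dot\xi\,dt+\sum_ip_i^2\int_0^1w_i'(u)\,\xi\,dt=0 .
\]
Thus (\ref{sys}) holds weakly. Its right-hand side is continuous, so $u$ is $C^2$, and then smooth by the equation.

(ii) Put $r_i(t)=A_i(u)^{-1}\int_0^tw_i(u)$ and $\gamma_i=\sigma_i\circ r_i$. Then $\gamma_i$ goes from $x_i$ to $x_i'$, and $f_i(u)^2\dot\gamma_i=A_i(u)^{-1}\sigma_i'(r_i)$ is parallel along $\gamma_i$. Moreover, $g_i(\dot\gamma_i,\dot\gamma_i)=p_i^2w_i(u)^2$. As $-f_if_i'w_i^2=w_i'/2$, the first equation in (\ref{geo}) is (\ref{sys}). $\diamondsuit$

\medskip
We will also use an elementary fact. If the range of $u\in H^1([0,1],\R)$ contains $[s,s']$ and $G\ge0$ is continuous on $[s,s']$, then
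\begin{equation}\label{cv}
\int_s^{s'}G\,d\tau\le\int_{\{t:\ s\le u(t)\le s'\}}G(u)\,|\dot u|\,dt .
\end{equation}
To see this, change variables on a subinterval where $u$ passes from one end of $[s,s']$ to the other without leaving it.

\section{Proof of Theorem \ref{t1}}

\begin{lemma}\label{l2}
Under the hypothesis of Theorem \ref{t1},
\begin{equation}\label{div}
\int_a^s\frac{d\tau}{f_i}=\int_s^b\frac{d\tau}{f_i}=\infty
\qquad\text{for all } s\in I \text{ and all } i .
\end{equation}
\end{lemma}

{\it Proof.} Fix $i$ and two points $y,y'\in F_1\times\cdots\times F_n$ whose $i$-th components are at distance $\rho>0$. For any $s\in I$ there is a future directed causal curve $(u,\gamma_1,\dots,\gamma_n)$ from $(s,y)$ to $L[y']$. Along it $|\dot\gamma_i|_{g_i}\le\dot u/f_i(u)$, whence $\int_s^bd\tau/f_i\ge\rho$. The tails of this integral do not tend to zero as $s\to b$, so it diverges. Past directed curves give the same conclusion at $a$. $\diamondsuit$

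\begin{proposition}\label{p1}
If (\ref{div}) holds, then $J$ attains its minimum on $\Omega$.
\end{proposition}

{\it Proof.} Put $d=\tau_1-\tau_0$. Choose $\delta>0$ with $[\tau_0-\delta,\tau_1+\delta]\subset I$, and then $R>l$ so large that
\[
\Bigl(1-\frac{l^2}{R^2}\Bigr)(d+\delta)^2>d^2 .
\]
By (\ref{div}) there is a compact interval $[\alpha,\beta]\subset I$, containing $[\tau_0-\delta,\tau_1+\delta]$, such that
\[
\int_\alpha^{\tau_0}\frac{d\tau}{f_i}\ge R,\qquad
\int_{\tau_1}^\beta\frac{d\tau}{f_i}\ge R\qquad\text{for all } i .
\]
Suppose that $u\in\Omega$ takes a value outside $[\alpha,\beta]$. Then its range contains $[\alpha,\tau_1]$ or $[\tau_0,\beta]$. By the Cauchy--Schwarz inequality and (\ref{cv}),
\[
E(u)\ge\Bigl(\int_0^1|\dot u|\,dt\Bigr)^2\ge(d+\delta)^2,\qquad
E(u)A_i(u)\ge\Bigl(\int_0^1\frac{|\dot u|}{f_i(u)}\,dt\Bigr)^2\ge R^2 .
\]
Therefore
\[
J(u)\ge\Bigl(1-\frac{l^2}{R^2}\Bigr)E(u)>d^2 .
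\]
On the other hand, the affine function $u_*(t)=\tau_0+td$ has $J(u_*)\le E(u_*)=d^2$. Hence $J$ has a minimizing sequence $\{u_k\}$ with values in $[\alpha,\beta]$.

For this sequence $A_i(u_k)\ge\min_{[\alpha,\beta]}w_i>0$, so $E(u_k)\le J(u_k)+C$ with $C$ independent of $k$. Thus $\{u_k\}$ is bounded in $H^1$, and a subsequence converges weakly in $H^1$ and uniformly to some $u$. The limit has values in $[\alpha,\beta]$ and belongs to $\Omega$. Along the subsequence, $A_i(u_k)\to A_i(u)$ and $E(u)\le\liminf E(u_k)$. So $J(u)\le\inf_\Omega J$. $\diamondsuit$

\medskip
{\it Proof of Theorem \ref{t1}.} Given $z$ and $z'$, weak convexity provides the geodesics $\sigma_i$. By Lemma \ref{l2} and Proposition \ref{p1}, $J$ has a minimizer. By Lemma \ref{l1}, it yields a geodesic from $z$ to $z'$. $\diamondsuit$

\begin{remark}\label{r1}{\rm
The $\sigma_i$ need not be minimizing. It is enough that each fiber be geodesically connected.
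}\end{remark}

\begin{remark}\label{r2}{\rm
Condition (\ref{div}), which is familiar from the study of causal boundaries \cite[Proposition 3.5]{Ha}, is equivalent to the causal hypothesis of Theorem \ref{t1}. Indeed, under (\ref{div}) one reaches any line, towards the future or the past, by moving at the speed of light in one fiber after another.

In \cite[Proposition 2]{FS} that hypothesis is stated to be equivalent to the divergence, at both extremes and for all $i$, of
\begin{equation}\label{old}
\int w_i\,(w_1+\cdots+w_n)^{-1/2}\,d\tau ,
\end{equation}
and Theorem \ref{t1} is deduced through this equivalence. The divergence of (\ref{old}) implies (\ref{div}), but the converse fails. Take
\[
I=F_1=F_2=\R,\qquad f_1=(1+\tau^2)^{1/4},\qquad f_2=(1+\tau^2)^{1/2}.
\]
Then (\ref{div}) holds, while $w_2(w_1+w_2)^{-1/2}\le w_2w_1^{-1/2}=(1+\tau^2)^{-3/4}$ is integrable. The proof above starts from the causal hypothesis itself, so it includes such spacetimes.
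}\end{remark}

\section{A more general version and applications}

Let $\Delta=\{c\in[0,1]^n:\sum_ic_i=1\}$. For $c\in\Delta$ put
\[
W_c=\sum_ic_iw_i,\qquad m_b(c)=\liminf_{\tau\to b}W_c(\tau)\in[0,\infty].
\]

{\bf Condition (E) at $b$.} {\it Whenever $c\in\Delta$ and $s\in I$ are such that $W_c>m_b(c)$ on $[s,b)$,
\[
\int_s^b\frac{W_c}{\sqrt{W_c-m_b(c)}}\,d\tau=\infty .
\]}

Condition (E) at $a$ is defined symmetrically.

Condition (*) of \cite[Section 6]{FS} requires, in the same situation, that the integral of $w_i(W_c-m_b(c))^{-1/2}$ diverge at $b$ for every $i$, and likewise at $a$. Condition (E) requires this only for one $i$ with $c_i>0$. It also follows from (\ref{div}), because its integrand is at least $\sqrt{c_i}/f_i$ for each $i$. So the example in Remark \ref{r2} satisfies (E), although it violates (*) for $c=(1,0)$ and $i=2$. The next result therefore strictly extends \cite[Theorem 5]{FS}.

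\begin{theorem}\label{t2}
A multiwarped spacetime with geodesically connected fibers which satisfies Condition (E) at $a$ and at $b$ is geodesically connected.
\end{theorem}

We keep $z$, $z'$ and the $\sigma_i$ fixed, and reduce the problem to Proposition \ref{p1}. Let $a<\alpha<\tau_0\le\tau_1<\beta<b$. A {\it truncation} for $[\alpha,\beta]$ is a smooth nondecreasing map $\phi:\R\to I$ which is the identity on $[\alpha,\beta]$ and whose image lies in a compact subset of $I$.

The warping functions $f_i\circ\phi$ are bounded, so they satisfy (\ref{div}) on the base $\R$. By Proposition \ref{p1} and Lemma \ref{l1}(i), there is a smooth $u:[0,1]\to\R$ from $\tau_0$ to $\tau_1$ which solves (\ref{sys}) with $w_i\circ\phi$ in place of $w_i$. We call any such $u$ a {\it truncated solution}. If its values lie in $[\alpha,\beta]$, it solves (\ref{sys}) itself.

For a truncated solution put $\lambda=(\sum_ip_i^2)^{1/2}>0$ and $c_i=p_i^2/\lambda^2$, so that $c\in\Delta$. Then
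\begin{equation}\label{en}
\dot u^2-\lambda^2W_c(\phi(u))\ \text{ is constant},\qquad
\lambda\int_0^1W_c(\phi(u))\,dt=\sum_i\sqrt{c_i}\,l_i\le l .
\end{equation}
The first assertion is the energy integral of (\ref{sys}). For the second, multiply $p_i\int_0^1w_i(\phi(u))\,dt=l_i$ by $\sqrt{c_i}$ and sum over $i$.

\begin{lemma}\label{l3}
Assume Condition (E) at $b$. If $\beta$ is close enough to $b$, then every truncated solution satisfies $u\le\beta$, for every choice of $\alpha$ and $\phi$. The symmetric statement holds at $a$.
\end{lemma}

{\it Proof.} Otherwise there are $\beta_k\to b$, truncations $\phi_k$ and truncated solutions $u_k$, with constants $\lambda_k$ and $c^k$, such that $\max u_k>\beta_k$. Put $\eta_k=\phi_k(\max u_k)\in[\beta_k,b)$ and $D_k=W_{c^k}(\eta_k)>0$. The maximum of $u_k$ is attained in $(0,1)$, so (\ref{en}) gives
\begin{equation}\label{turn}
\dot u_k^2=\lambda_k^2\bigl(W_{c^k}(\phi_k(u_k))-D_k\bigr).
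\end{equation}
The range of $u_k$ contains $[\tau_1,\beta_k]$, so $W_{c^k}\ge D_k$ on this interval. In particular $\{D_k\}$ is bounded, and we may assume that $c^k\to c\in\Delta$ and $D_k\to D$.

We claim that $D=m_b(c)$. In the limit, $W_c\ge D$ on $[\tau_1,b)$, so $m_b(c)\ge D$. Conversely, let $0<\theta<1$. For large $k$ we have $c_i^k\ge\theta c_i$ for all $i$, and so $D_k\ge\theta W_c(\eta_k)$. As $\eta_k\to b$, this gives $D\ge\theta m_b(c)$. Letting $\theta\to1$ proves the claim.

Now fix $s\in(\tau_1,b)$ and $\epsilon>0$. When $\beta_k>s$, formulae (\ref{cv}), (\ref{turn}) and (\ref{en}) yield
\[
\int_{\tau_1}^s\frac{W_{c^k}}{\sqrt{W_{c^k}-D_k+\epsilon}}\,d\tau
\le\lambda_k\int_0^1W_{c^k}(\phi_k(u_k))\,dt\le l .
\]
Let $k\to\infty$, using uniform convergence on $[\tau_1,s]$. Then let $\epsilon\to0$ and $s\to b$, using monotone convergence. We obtain
\[
\int_{\tau_1}^b\frac{W_c}{\sqrt{W_c-m_b(c)}}\,d\tau\le l .
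\]
At a zero $s_0\in(\tau_1,b)$, the smooth nonnegative function $W_c-m_b(c)$ would be $O((\tau-s_0)^2)$, and the integral would diverge. Hence $W_c>m_b(c)$ on $(\tau_1,b)$, and the last inequality contradicts Condition (E). The statement at $a$ follows by changing $\tau$ to $-\tau$ and reversing the curves. $\diamondsuit$

\medskip
{\it Proof of Theorem \ref{t2}.} By Lemma \ref{l3}, if $\alpha$ and $\beta$ are close enough to $a$ and $b$, a truncated solution has values in $[\alpha,\beta]$. Apply Lemma \ref{l1}(ii). $\diamondsuit$

\medskip
Finally, we recover the two applications in \cite[Section 6]{FS}. For $m>0$ and $e^2<m^2$, put $r_\pm=m\pm\sqrt{m^2-e^2}$ and consider on $(r_-,r_+)\times\R\times S^2$ the metric
\[
-\frac{dr^2}{h}+h\,dy^2+r^2g_{S^2},\qquad h=\frac{(r_+-r)(r-r_-)}{r^2}.
\]
It is multiwarped, with $d\tau=h^{-1/2}dr$, $w_1=1/h$ and $w_2=r^{-2}$. For $e\ne0$ it is the intermediate zone of Reissner--Nordstr\"om spacetime, and for $e=0$ it is the interior of Schwarzschild spacetime. In the second case we borrow from \cite{FS} the idea of using long geodesics of the sphere.

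\begin{theorem}\label{t3}
Both spacetimes are geodesically connected.
\end{theorem}

{\it Proof.} Condition (E) holds at $b$, which corresponds to $r_+$. Indeed, if $c_1>0$ then $m_b(c)=\infty$ and there is nothing to check. If $c=(0,1)$, the integral is comparable near $r_+$ to $\int dr/(r_+-r)$, which diverges.

Let $e\ne0$. At $a$ there is nothing to check either: $W_c\to\infty$ if $c_1>0$, and $w_2$ stays below its limit. So Theorem \ref{t2} applies.

Let $e=0$, so that $w_1=r/(2m-r)$ is increasing and $w_2$ is strictly decreasing. Fix $\sigma_1$ and $a<\alpha'<\alpha<\tau_0$, and use only truncations for $[\alpha,\beta]$ with $\phi\ge\alpha'$. Every truncated solution then has
\[
p_1\le\frac{l_1}{w_1(\alpha')},\qquad p_2\ge\frac{l_2}{w_2(\alpha')} .
\]
Suppose that $\min u<\alpha$, and put $\eta=\phi(\min u)\le\alpha$. By (\ref{en}), we have $\sum_ip_i^2(w_i(\tau_0)-w_i(\eta))=\dot u(0)^2\ge0$, and hence
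\[
p_2^2\bigl(w_2(\alpha)-w_2(\tau_0)\bigr)\le p_1^2\,w_1(\tau_0).
\]
This bounds $l_2$ by a constant independent of $\sigma_2$, $\beta$ and $\phi$. Choose $\sigma_2$ to wind around a great circle so many times that $l_2$ exceeds this constant. Then every truncated solution satisfies $u\ge\alpha$. By Lemma \ref{l3}, it also satisfies $u\le\beta$ if $\beta$ is close to $b$, and Lemma \ref{l1}(ii) gives the required geodesic. $\diamondsuit$

\end{document}
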